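\documentclass[prd,onecolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Quantum Phase Transitions in Holographic s+p Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the low temperature phases of the holographic $U(2)$ superconductor in the probe limit, as a function of the imbalance $r=-\mu_3/\mu$. We prove that the model has a quantum critical point at $r_1=(\sqrt2\beta-1)/(\sqrt2\beta+1)$, where $\beta$ is fixed by a parameter-free differential equation and $0.46<r_1<0.48$. For $r<r_1$ a state with both $s$ and $p$ condensates lies below the $s$-wave state. For $r_1\le r\le1$ no static configuration, homogeneous or modulated, lies below it in the zero temperature limit. The transition is continuous and weaker than second order. We also prove that a second $s$+$p$-wave phase replaces the direct first order transition between the $s$ and $p$-wave phases at low temperature, and that at large imbalance a Fulde-Ferrell state is preferred over every homogeneous one.
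\end{abstract}

\maketitle

\section{Introduction}

When the two species in a superfluid are held at different chemical potentials, the imbalance can change the nature of the ground state. It may favor another pairing channel, make two order parameters coexist, or force the condensate to carry momentum, as in the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{fflo}. These possibilities arise in systems ranging from metals to dense quark matter \cite{cn}. A competition of $s$ and $p$-wave pairing, with a mixed state in between, has also been proposed for doped narrow gap semiconductors \cite{gr}.

Holography offers strongly coupled models of $s$-wave \cite{swave} and $p$-wave \cite{pwave} superconductors, and the competition of their order parameters has been studied extensively, mostly by numerical methods (see \cite{basu,nie}, the review \cite{review}, and recently \cite{recent}). Zero temperature transitions have been found between the normal and $p$-wave phases of unbalanced systems \cite{erd,jknp}, and between two scalar orders on the AdS soliton \cite{soliton}. No FFLO phase was found in the minimal Abelian unbalanced model \cite{bigazzi}, while one appears if the scalar is coupled to the Einstein tensor \cite{alsup}.

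Our starting point is the work of Amado, Are\'an, Jimenez-Alba, Melgar and Salazar Landea \cite{sp} on a scalar doublet charged under a $U(2)$ gauge field \cite{typeII,krikun}. Solving numerically a homogeneous ansatz, they found an $s$+$p$-wave phase at low temperature and small imbalance $r=-\mu_3/\mu$. They left open whether this phase ends at a finite $r$, and pointed out that this would give a quantum critical point. At larger $r$ they found $s$ and $p$-wave phases separated by a transition that was always of first order. A variational treatment near the finite temperature transitions was given in \cite{momeni}. To our knowledge the zero temperature limit has remained open.

In this letter we show that the quantum critical point exists and determine its position exactly, without restricting the fields to an ansatz. We then show that the large imbalance side of the phase diagram changes at low temperature. A second $s$+$p$-wave phase covers at least the window $1.703\le r\le1.912$, and for $r\ge11.4$ no homogeneous state is preferred. All results refer to the probe limit, which is taken before $T\to0$.

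The two mechanisms at work are known in other settings. Charged vector bosons condense when their chemical potential reaches their Higgs mass \cite{linde}. A non-Abelian vector potential shifts the minimum of the dispersion relation of a doublet to finite momentum, as happens for fermions in the $p$-wave background \cite{gry} and in spin-orbit coupled Bose gases \cite{soc}. Such arguments only detect instabilities. Our main new ingredient is a sharp nonlinear lower bound on the free energy, which excludes any first order or modulated transition that could hide the critical point.

\section{The holographic model and its free energy}

The model of \cite{sp} is
\be
S=\int d^4x\sqrt{-g}\Big(-\frac14F^k_{\mu\nu}F_k^{\mu\nu}+2\Psi^\dagger\Psi-|D\Psi|^2\Big),\qquad D_\mu=\partial_\mu-iA^k_\mu T_k,
\ee
where $\Psi$ is a doublet dual to an operator of dimension 2, $T_0=\mathbb I/2$ and $T_{1,2,3}=\sigma_{1,2,3}/2$. The metric is fixed to
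\be
ds^2=z^{-2}\big(-h\,dt^2+dz^2/h+dx^2+dy^2\big),\qquad h=1-z^3/z_h^3,\qquad T=\frac{3}{4\pi z_h}.
\ee
We hold $\mu>0$ and $\mu_3=-r\mu\le0$ fixed and let $z_h\to\infty$. This is the limit $1/\mu\to0$ of \cite{sp}.

We consider static fields in the gauge $A_z=0$ and write $\Psi=zX$, $A_t=V$. The boundary conditions are
\be
X(0)=A_i(0)=0,\qquad V(0)=\mu T_0+\mu_3T_3,\qquad V(z_h)=0,
\ee
with $i=x,y$. After an integration by parts, the action per unit time and area is $C-M$, where
\begin{align}
M&=\Big\langle\int_0^{z_h}dz\Big[h|X'|^2+\frac{z}{z_h^3}|X|^2+|D_iX|^2+\frac h2|A_i'|^2+\frac12|F_{xy}|^2\Big]\Big\rangle,\\
C[V]&=\Big\langle\int_0^{z_h}dz\Big[\frac12|V'|^2+\frac1{2h}|D_iV|^2+\frac1h|VX|^2\Big]\Big\rangle.
\end{align}
Primes are $z$ derivatives, $|V|^2=\sum_k(V^k)^2$, and the brackets average over $x,y$. We write $f_\pm=\max(\pm f,0)$, and $c$ denotes positive constants that may change from line to line.

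By a configuration we mean a locally Lipschitz pair $(X,A_i)$ with finite $M$, periodic in $x,y$ with an arbitrary unit cell. We call it homogeneous if it is independent of $x,y$. Gauss' law is the Euler-Lagrange equation of the convex functional $C$, so we impose it in the usual way (see e.g.\ \cite{bf}) by setting
\be
\Omega[X,A_i]=M-\inf_VC[V],\qquad F(T)=\inf\Omega,\qquad F_0=\liminf_{T\to0}F(T).
\ee
On every regular static solution $\Omega$ is the on-shell free energy density.

Notice that any trial potential $V$ gives a \emph{lower} bound on $\Omega$. For instance $V=(1-z/d)_+V(0)$ has $C\le c/d+c\,d^2M$ by the Poincar\'e inequality. Taking $d$ small gives $\Omega\ge M/2-c$, uniformly at low temperature. Moreover $\inf_VC$ is a non-negative quadratic form in $(\mu,\mu_3)$. Hence $F(T)$ and $F_0$ are finite concave functions of the chemical potentials.

The ansatz of \cite{sp} reads, with $a=\sqrt2\,\psi/z$,
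\be
X=(0,a(z))^T,\qquad A_x=w(z)T_1,\qquad A_y=0.\label{ansatz}
\ee
The optimal potential is then $V=\Phi(z)T_0+\Theta(z)T_3$, and
\be
M-C=\int dz\Big[ha'^2+\frac{za^2}{z_h^3}+\frac h2w'^2+\frac{a^2w^2}4-\frac{\Phi'^2+\Theta'^2}2-\frac{a^2(\Phi-\Theta)^2}{4h}-\frac{w^2\Theta^2}{2h}\Big],
\ee
whose variation gives the four equations of motion of \cite{sp}.

Within this ansatz the minimum of $\Omega$ is attained at every $T>0$. Along a minimizing sequence $M$ is bounded, so $a,w$ are bounded in $H^1$ away from the horizon and $a^2+w^2\le c\,|\log(1-z/z_h)|$. A subsequence converges weakly and locally uniformly. For fixed $V$ with $V'\in L^2$ the ratio $|V|^2/h$ is bounded, so $C[V]$ converges by dominated convergence. Since $M$ is lower semicontinuous, so is $\Omega=\sup_V(M-C[V])$, and the limit is a minimizer.

The optimal $V$ is unique and depends smoothly on $(a,w)$, so the minimizer solves the equations of motion. These show that $V''$ is integrable and that $(ha')'$ and $(hw')'$ grow at most like powers of a logarithm. Finiteness of $M$ forces $ha',hw'\to0$ at the horizon, so the solution is regular there. Finally, the equation for $a$ is linear and homogeneous in $a$, and likewise for $w$. Thus $a\not\equiv0$ implies $\langle O_2\rangle\propto a'(0)\neq0$, and $w\not\equiv0$ implies $\langle J^{(1)}_x\rangle\propto w'(0)\ne0$.

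\section{The pure phases at zero temperature}

For $z_h\to\infty$ the equations reduce to those of flat space (compare the low temperature analysis of \cite{st}). Both pure phases are then described by the positive solution of
\be
G''=-B^2G,\qquad B''=G^2B,\qquad G(0)=0,\quad G(\infty)=1,\quad B(\infty)=0.\label{GB}
\ee
It defines two pure numbers,
\be
\beta=B(0),\qquad I=\int_0^\infty B'^2dz .
\ee
To construct it, observe that at large $z$ the equations
\be
G=1-\int_z^\infty(s-z)B^2G\,ds,\qquad B=e^{-z}+\int_z^\infty\sinh(s-z)(G^2-1)B\,ds
\ee
are a contraction in the norm $\sup e^z(|G-1|+|B|)$. Any positive solution with the required limits has $B\sim c\,e^{-z}$ and is a translate of this one. As we continue towards smaller $z$, the function $G$ is concave with $G'>0$, and $B$ cannot blow up while $0<G<1$. So $G$ has a first zero, which we place at $z=0$.

From (\ref{GB}) we get the first integral $B'^2=G'^2+G^2B^2$, together with $(B'^2-B^2)'=2BB'(G^2-1)\ge0$ and $(G^2+B^2/2)''=3G'^2\ge0$. Integrating from infinity,
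\be
0<-B'\le B,\qquad 1-B^2/2\le G^2\le1.\label{bounds}
\ee
We also need Jacobi's classical identity. If $f(0)=0$ and $f$ is constant at large $z$, then
\be
\int_0^\infty(|f'|^2-B^2|f|^2)\,dz=\int_0^\infty G^2|(f/G)'|^2dz.\label{jacobi}
\ee
Extending $f$ by a constant beyond $z=\ell$, it follows that
\be
\int_0^\ell(|f'|^2-B^2|f|^2)\,dz\ge0\qquad\text{whenever }f(0)=0.\label{hardy}
\ee

Let us bound $\beta$. The slope $t=-dG/dB$ lies in $(0,1)$ for $0<B<\beta$, vanishes as $B\to0$, and obeys
\be
\frac{dt}{dB}=(1-t^2)\Big(\frac1G-\frac tB\Big),\qquad G=1-\int_0^Bt\,dB .\label{slope}
\ee
Suppose that $\bar t$, with $\bar t(0)=0$ and $\bar G=1-\int_0^B\bar t$, satisfies the first equation with $\ge$ in place of $=$. Wherever $d={\rm artanh}\,t-{\rm artanh}\,\bar t$ is positive, its $B$ derivative is at most $1/G-1/\bar G\le c\int_0^Bd_+$. Gronwall's inequality gives $t\le\bar t$ as long as $G,\bar G>0$, the bound being trivial once $\bar t\ge1$. The same argument works with the inequalities reversed.

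For $\bar t=B/2$ the right hand side of (\ref{slope}) is $1/2+B^2/8\ge d\bar t/dB$. Hence $G\le1-B^2/4$ and $\beta\le2$. For $\bar t=B/2+B^3/32$ the left hand side minus the right hand side is
\be
\frac1{2\bar G}\Big(\frac{11}{16}k^3+\frac{17}{64}k^4+\frac5{128}k^5+\frac1{512}k^6\Big)\ge0,\qquad k=\frac{B^2}4 .
\ee
Hence $G\ge1-B^2/4-B^4/128$ up to $B=1.7$, where this exceeds $0.212$. Since $t<1$ we conclude that
\be
1.912<\beta\le2 .\label{beta}
\ee

We next relate the black brane to flat space. Let $M_\ell$ and $C_\ell$ be the functionals with $h=1$, without the term $z|X|^2/z_h^3$, and integrated over $0<z<\ell$. Under a rescaling of lengths they transform as $\mu^3$. We will use two bounds.

{\bf Upper bound}: a bounded configuration on $0<z<\infty$ with finite $M_\infty$, restricted to $z<z_h$, satisfies
\be
\Omega\le\Omega_\infty+\frac{\sup|X|^2}{2z_h},\qquad\Omega_\infty=M_\infty-\inf_VC_\infty[V],\label{upper}
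\ee
where only $V(0)$ is prescribed in the last infimum. This follows from $h\le1$, after extending $V$ by zero beyond the horizon.

{\bf Lower bound}: take a scale invariant class of configurations. Suppose that for each member and each $\ell$ there is a potential $V$, with the correct value at $z=0$ and bounded by a constant depending only on $\mu,\mu_3$, such that $M_\ell-C_\ell[V]\ge f$. Then, in that class,
\be
\liminf_{T\to0}\,\inf\Omega\ge f.\label{lower}
\ee
To see this, set $\kappa^2=(1+\epsilon)/h(\ell)^2$. By scaling, the hypothesis holds at chemical potentials $\kappa\mu,\kappa\mu_3$ with the bound $\kappa^3f$. Call the corresponding potential $\kappa V$, and use $(1-z/\ell)_+V$ as a trial potential on the black brane. This gives
\be
\Omega\ge h(\ell)M_\ell-\frac{1+\epsilon}{h(\ell)}C_\ell[V]-\Big(1+\frac1\epsilon\Big)\frac c\ell\ \ge\ h(\ell)\kappa^3f-\Big(1+\frac1\epsilon\Big)\frac c\ell .
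\ee
Now let $z_h\to\infty$, then $\ell\to\infty$, then $\epsilon\to0$.

The two pure solutions are as follows.

{\bf $s$-wave}: in units where $\mu-\mu_3=2\beta$,
\be
X=(0,G)^T,\quad A_i=0,\quad V={\rm diag}(\nu,B),\qquad\nu=\frac{\mu+\mu_3}2=\beta\,\frac{1-r}{1+r}.\label{s}
\ee

{\bf $p$-wave}: in units where $\mu_3=-\beta$,
\be
X=0,\quad A_x=GT_1,\quad A_y=0,\quad V=\mu T_0-BT_3,\qquad\mu=\beta/r.\label{p}
\ee
In both cases $V$ solves Gauss' law with exponentially decaying $V'$, so it minimizes $C_\infty$. Using $\int G'^2=\int G^2B^2$ and restoring units, the values of $\Omega_\infty$ are
\be
F_s=-I\Big(\frac{\mu-\mu_3}{2\beta}\Big)^3,\qquad F_p=-\frac I2\Big(\frac{|\mu_3|}\beta\Big)^3.\label{FsFp}
\ee
These are also the $T\to0$ limits of the minima of $\Omega$ over the ansatz (\ref{ansatz}) with $w=0$ and with $a=0$, respectively. One inequality is (\ref{upper}). The other is (\ref{lower}), with the potentials in (\ref{s}) and (\ref{p}) and the inequality (\ref{hardy}). For $a=0$ and $\mu_3=0$ one takes $V=\mu T_0$.

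\section{The low temperature phase diagram}

Let us define
\be
r_1=\frac{\sqrt2\,\beta-1}{\sqrt2\,\beta+1},\qquad r_*=\frac1{4^{1/3}-1}=1.7024\ldots
\ee
The first is the point where $\nu=1/\sqrt2$, and (\ref{beta}) gives $0.46<r_1<0.48$. The second is the point where the free energies (\ref{FsFp}) cross: $F_s<F_p$ if and only if $r<r_*$. We will prove the following.

{\bf $s$-wave phase}: the equality $F_0=F_s$ holds exactly on an interval $r_1\le r\le r_2$, with $1\le r_2<r_*$. Recall that $F_0$ takes all configurations into account.

{\bf Quantum critical point}: in the units of (\ref{s}), let $\delta=\nu-1/\sqrt2$, which vanishes linearly in $r_1-r$. There are constants $c_1,c_2>0$ such that for small $\delta>0$
\be
c_1\,\delta^{5/2}\le F_s-F_0\le\frac{c_2\,\delta^2}{\log(1/\delta)}.\label{qcp}
\ee

{\bf $s$+$p$-wave phases}: if $0\le r<r_1$ or $r_*\le r<\beta$, then at every sufficiently low temperature the solution of lowest free energy within the ansatz (\ref{ansatz}) has both $\langle O_2\rangle\ne0$ and $\langle J_x^{(1)}\rangle\neq0$.

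{\bf Modulated phase}: $F_0<F_p$ for every $r$. If $r\ge4\sqrt2\,\beta$, then at every sufficiently low temperature a configuration with $X\propto e^{ikx}$, $k\ne0$, has lower free energy than all homogeneous configurations.

\section{The s+p-wave phases}

We begin by adding a second condensate to each pure phase. Let $g=\sin(\pi(z-\ell)/\ell)$ for $\ell\le z\le2\ell$ and $g=0$ elsewhere, and consider
\be
\begin{array}{llll}
{\rm(a)}&\text{on (\ref{s}):}&A_x=\sqrt2\,\epsilon g\,T_1,&U=G^2/2-(\nu-B)^2,\\[2pt]
{\rm(b)}&\text{on (\ref{p}):}&X=\epsilon g\,(0,1)^T,&U=[G^2-(\mu+B)^2]/4,\\[2pt]
{\rm(c)}&\text{on (\ref{p}):}&X=\epsilon g\,e^{ix/2}(1,1)^T/\sqrt2,\quad&U=[(1-G)^2-\mu^2-B^2]/4.
\end{array}
\ee
The function $U$ is the potential felt by the new condensate.

In all three cases the coefficients of $C_\infty$ are independent of $x,y$, so by convexity we may take $V=V(z)$. Then $C_\infty=C^{(0)}+\epsilon^2N$, where $C^{(0)}$ is the functional of the pure phase. The form $N$ is non-negative, contains no derivatives, and has bounded coefficients supported in $[\ell,2\ell]$.

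Write $V=V_0+\delta V$, with $V_0$ the potential of the pure phase. Since $V_0$ minimizes $C^{(0)}$, and $|\delta V|\le\sqrt{2\ell}\,\|\delta V'\|_2$ for $z\le2\ell$, we have
\be
C_\infty[V]\ge C_\infty[V_0]+\frac12\|\delta V'\|_2^2-c\,\epsilon^2\ell^{3/2}\|\delta V'\|_2\ge C_\infty[V_0]-c\,\epsilon^4\ell^3 .
\ee
Therefore
\be
\Omega_\infty\le F_{\rm pure}+\epsilon^2\int(g'^2+Ug^2)\,dz+c\,\epsilon^4\ell^3,
\ee
where $F_{\rm pure}$ is $F_s$ in case (a) and $F_p$ otherwise.

Suppose that $U(\infty)=-\Delta<0$. Choose $\ell\ge2\pi/\sqrt\Delta$ so large that $U\le-3\Delta/4$ for $z\ge\ell$. The integral is then at most $-\Delta\ell/4$, and optimizing over $\epsilon$ gives
\be
\Omega_\infty\le F_{\rm pure}-c\,\Delta^2/\ell .\label{gain}
\ee
By (\ref{upper}) a strict gain persists at all sufficiently low temperatures.

In case (a) we have $\Delta=\nu^2-1/2$, which is positive for $0\le r<r_1$. There $F_s<F_p$, so at low temperature the minimum over the ansatz (\ref{ansatz}) lies strictly below the minima with $w=0$ and with $a=0$. The minimizer, which we showed to be a regular solution, must carry both condensates. For small $\delta$ we may take $\ell=2\pi/\sqrt\Delta$, since $U$ converges exponentially. Then (\ref{gain}) is the first inequality in (\ref{qcp}).

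In case (b) we have $\Delta=(\beta^2/r^2-1)/4$, which is positive for $r<\beta$. For $r\ge r_*$ we also have $F_p\le F_s$, and the same reasoning gives an $s$+$p$-wave minimizer. This window is not empty, by (\ref{beta}). The point where the two pure phases would exchange dominance is therefore covered by a mixed phase.

In case (c) the momentum of the scalar cancels the infrared vector potential. Now $\Delta=\mu^2/4$ is always positive, so $F_0<F_p$ for all $r>0$. At $r=0$ this follows from $F_s<F_p$. In particular $F_0<F_s$ for all $r\ge r_*$.

\section{The quantum critical point}

We now show that nothing lies below the $s$-wave state for $r_1\le r\le1$. The difficulty is that a configuration can lower the mass of the vector bosons by depleting the scalar, and then condense them. We control this with a trial potential that responds to the depletion.

Let
\be
\xi=\frac B{\sqrt2},\qquad\zeta=(1-\xi)_+,\qquad\eta=\frac{3\xi\zeta^2}{\sqrt2},\qquad\gamma=\frac{\zeta^3}{\sqrt2}.
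\ee
Both $\eta$ and $\gamma$ vanish near the boundary, because $\beta>\sqrt2$. For $\xi\le1$ one has $\sqrt2(\eta+\gamma)=1-3\xi^2+2\xi^3\le1-\xi^2$. Together with (\ref{bounds}) this gives, for all $z$,
\be
\eta+\gamma\le\frac{G^2}{\sqrt2},\quad\frac1{\sqrt2}-\eta-\gamma\le\frac{9B}{16},\quad\eta\le\frac{3B}2,\quad\frac1{\sqrt2}-\gamma\le\frac{3B}2,\quad1-G\le\xi.\label{elem}
\ee
Given a Lipschitz function $a(z)\ge0$ with $a(0)=0$ and a number $0\le\theta\le1$, define
\be
u=a/G,\qquad v=(1-u)_+,\qquad b=B+\theta\eta v.\label{defb}
\ee
We claim that there is a universal $c_0>0$ such that, for every $\ell$,
\be
\int_0^\ell\Big[a'^2-b'^2-a^2b^2-\theta(1+c_0)\big((\gamma v)'\big)^2\Big]dz\ge-I.\label{key}
\ee

To prove it, extend $a$ by a constant beyond $\ell$. The integrand is non-positive there, so it suffices to bound the integral up to infinity. Using (\ref{jacobi}) and $B''=G^2B$,
\begin{align}
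I+\int(a'^2-b'^2-a^2b^2)&=\int\Big[G^2u'^2-\theta^2\big((\eta v)'\big)^2+\theta G^2\eta v^2\big(2B(1+u)-\theta\eta u^2\big)\Big]\nonumber\\
&\ge\theta\int\Big[G^2v'^2-\big((\eta v)'\big)^2+2G^2B\eta v^2\Big].
\end{align}
In the second line we used $\eta\le2B$, and $0\le u\le1$ on the support of $v$. It remains to show that
\be
R=\int\Big[G^2v'^2-\big((\eta v)'\big)^2-\big((\gamma v)'\big)^2+2G^2B\eta v^2\Big]\ge c_0\int\big((\gamma v)'\big)^2.\label{R}
\ee

The region $\xi\ge1$ contributes only $G^2v'^2\ge0$. In the region $\xi<1$ set $q=-\xi'$, so that $0<q\le\xi$ and $\xi''=G^2\xi$. Let $j=1-2\xi+2\xi^2$ and $J=\frac32\zeta^3j$. Direct differentiation gives
\begin{align}
\eta\eta''+\gamma\gamma''&=\tfrac32G^2\xi\zeta^3(-1+5\xi-10\xi^2)+3q^2\zeta^2(1-8\xi+10\xi^2),\\
-(qJ)'&=\tfrac32G^2\xi\zeta^3j+\tfrac32q^2\zeta^2(-5+12\xi-10\xi^2),
\end{align}
and $2G^2B\eta=6G^2\xi^2\zeta^2$. We use $((\eta v)')^2=\eta^2v'^2-\eta\eta''v^2+(\eta\eta'v^2)'$, the same identity for $\gamma$, and add the total derivative $-(qJv^2)'$. All boundary terms vanish at $\xi=1$ and at infinity. The integrand of $R$ becomes
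\be
(G^2-\eta^2-\gamma^2)v'^2-2qJvv'+\tfrac32\zeta^2\Big[G^2\xi^2(7-11\xi+8\xi^2)+q^2(10\xi^2-4\xi-3)\Big]v^2.\label{form}
\ee
Since $7-11\xi+8\xi^2>0$ and $G^2\xi^2\ge(1-\xi^2)q^2$, the square bracket is at least $q^2P$, with
\be
P=4-15\xi+11\xi^2+11\xi^3-8\xi^4.
\ee
By (\ref{elem}) the coefficient of $v'^2$ is at least $G^2/2$, and by (\ref{bounds}) $G^2\ge\zeta$. In terms of $Y=Gv'$ and $Z=q\zeta v$, the expression (\ref{form}) is therefore at least
\be
\tfrac12Y^2-3\zeta^{3/2}j\,|YZ|+\tfrac32PZ^2 .
\ee
This form is positive definite when $P>3\zeta^3j^2$. With $\tau=1-2\xi\in[-1,1]$ we find
\be
32(P-3\zeta^3j^2)=1-13\tau+109\tau^2-\tau^3-37\tau^4-15\tau^5-9\tau^6-3\tau^7\ge1-13\tau+44\tau^2\ge\frac7{176}.
\ee
Hence (\ref{form}) is at least $c(Y^2+Z^2)$. As $((\gamma v)')^2\le Y^2+9Z^2$, this proves (\ref{R}) and (\ref{key}).

Now take an arbitrary configuration, with $r_1\le r\le1$ and in the units of (\ref{s}). Then $\nu=\theta/\sqrt2$ with $0\le\theta\le1$. On each radial line we apply (\ref{defb}) to $a=|X|$, and set
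\be
e=\theta\Big(\frac1{\sqrt2}-\gamma v\Big),\qquad\Phi=e+b,\qquad\Theta=e-b=\theta\Big(\frac1{\sqrt2}-(\eta+\gamma)v\Big)-B.
\ee
By (\ref{elem}) we have $e\ge0$ and $\Theta\ge-B$. Since $a\ge(1-v)G$, we also have
\be
\Theta-\frac a{\sqrt2}\le(1-v)\frac{1-G}{\sqrt2}+v\Big(\frac1{\sqrt2}-\eta-\gamma\Big)-B\le-\frac7{16}B.\label{slack}
\ee
Let $\vec n=-X^\dagger\vec\sigma X/|X|^2$, so that $\vec n\cdot\vec\sigma X=-X$. Our trial potential is
\be
V=\Phi\,T_0+\Theta_+\,\vec n\cdot\vec T-\Theta_-\,T_3 .
\ee
Its $SU(2)$ part has a fixed direction where $\Theta<0$ and follows the scalar where $\Theta>0$. It is uniformly bounded and has the correct boundary value. It is also Lipschitz at the zeros of $X$, because $\Theta_+\le|X|/\sqrt2$, so vortices are allowed.

Where $\Theta>0$ we have $VX=bX$. In each of the three spatial directions
\be
|DV|^2=(\partial\Phi)^2+(\partial\Theta)^2+\Theta^2|D\vec n|^2,\qquad|DX|^2\ge(\partial a)^2+\frac{a^2}4|D\vec n|^2,
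\ee
and by (\ref{slack}) the terms in $|D\vec n|^2$ make a non-negative contribution to $M_\ell-C_\ell$.

Where $\Theta\le0$ we have $V={\rm diag}(e,b)$ with $0\le e\le b$, so $|VX|\le ab$. The commutator in $D_iV$ adds at most $\Theta^2|A_i|^2\le B^2|A_i|^2$ to $|D_iV|^2$. Dropping $|F_{xy}|^2$, we obtain from the two regions together
\be
M_\ell-C_\ell\ge\Big\langle\int_0^\ell dz\Big\{\big[a'^2-b'^2-e'^2-a^2b^2\big]+\big[(\partial_ia)^2-(\partial_ib)^2-(\partial_ie)^2\big]+\frac12\big[|A_i'|^2-B^2|A_i|^2\big]\Big\}\Big\rangle.\label{three}
\ee
The first bracket integrates to at least $-I$ by (\ref{key}), as $e'^2=\theta^2((\gamma v)')^2$. The second is non-negative, because $(\eta^2+\gamma^2)(\partial_iv)^2\le G^2(\partial_iv)^2\le(\partial_ia)^2$. The third has a non-negative integral by (\ref{hardy}). Thus $M_\ell-C_\ell\ge-I=F_s$, and (\ref{upper}) and (\ref{lower}) give $F(T)\to F_s$ for $r_1\le r\le1$.

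At fixed $\mu-\mu_3$ the function $F_0$ is concave in $\nu$ and bounded above by the constant $F_s$. The set where they agree is therefore a closed interval. It contains $r_1\le r\le1$, and by the previous section it excludes $r<r_1$ and $r\ge r_*$. This proves our statement about the $s$-wave phase.

Finally let $\nu=1/\sqrt2+\delta$ with $0<\delta<1/2$. We take $\theta=1$ and add $\delta\,(1-z/L)_+$ to $e$, where $L=\log(1/(2\delta))$. By (\ref{bounds}) we have $B\ge\beta\exp(-z)$, so the added term is smaller than the margin $7B/16$ in (\ref{slack}). Hence $-B\le\Theta\le a/\sqrt2$ still holds, and so does (\ref{three}). Now
\be
\int_0^\ell e'^2\le(1+c_0)\int_0^\ell\big((\gamma v)'\big)^2+\Big(1+\frac1{c_0}\Big)\frac{\delta^2}L,
\ee
and (\ref{key}) and (\ref{lower}) give the second inequality in (\ref{qcp}).

The density conjugate to $\nu$ is $\rho+\rho_3=-\partial F_0/\partial\nu$, the charge of the $U(1)$ left unbroken by the scalar. It vanishes in the $s$-wave phase. By (\ref{qcp}) and concavity, just beyond the critical point it lies between constant multiples of $\delta^{3/2}$ and $\delta/\log(1/\delta)$.\footnote{This holds for both one-sided derivatives, which exist by concavity.} It therefore turns on continuously and with zero slope, whereas at a mean field second order transition the susceptibility would jump.

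\section{Strongly unbalanced superconductors}

It remains to show that for $r\ge4\sqrt2\,\beta$ no homogeneous configuration does better than $F_p$ as $T\to0$. In the units of (\ref{p}) this range is $\mu=\theta/\sqrt2$ with $\theta\le1/4$. Given a homogeneous configuration, let
\be
a^2=\sum_i\big[(A_i^1)^2+(A_i^2)^2\big],\qquad\alpha^2=\sum_i(A^0_i)^2,
\ee
with $a,\alpha\ge0$. We define $v$ and $b$ from this $a$ by (\ref{defb}) and take
\be
V=\Phi\,T_0-b\,T_3,\qquad\Phi=\theta\Big(\frac{1-\alpha}{\sqrt2}-\gamma v\Big)_+ .
\ee
The triangle inequality gives $\sum_i|A_iX|^2\ge(a-\alpha)_+^2|X|^2/4$, and therefore
\be
M_\ell-C_\ell\ge\frac12\int_0^\ell\big(a'^2-b'^2-a^2b^2+\alpha'^2-\Phi'^2\big)+\int_0^\ell\Big(|X'|^2+\frac{(a-\alpha)_+^2-(\Phi+b)^2}4|X|^2\Big).
\ee
Since $\Phi'^2\le2\theta^2((\gamma v)')^2+\theta^2\alpha'^2\le\theta((\gamma v)')^2+\alpha'^2$, the first term is at least $-I/2=F_p$ by (\ref{key}).

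For the second term, note that $1-v\le a+1-G$. Then (\ref{elem}) gives
\be
\frac1{\sqrt2}-\gamma v=\frac{1-v}{\sqrt2}+v\Big(\frac1{\sqrt2}-\gamma\Big)\le\frac a{\sqrt2}+2B,\qquad b\le\Big(1+\frac{3\theta}2\Big)B .
\ee
Hence $\Phi+b\le\frac{15}8B+\frac1{4\sqrt2}(a-\alpha)_+$, and by the Cauchy-Schwarz inequality
\be
(\Phi+b)^2\le\Big(\frac{225}{256}+\frac1{32}\Big)\big[4B^2+(a-\alpha)_+^2\big]\le4B^2+(a-\alpha)_+^2 .
\ee
The second term is then non-negative by (\ref{hardy}).

By (\ref{upper}) and (\ref{lower}), the lowest homogeneous free energy tends to $F_p$. The plane wave configuration (c) lies below $F_p$ by the temperature independent amount (\ref{gain}). At low temperature it is thus preferred over every homogeneous configuration, which completes the proof. Its scalar is of Fulde-Ferrell form, with momentum $k=|\mu_3|/(2\beta)$ along the vector condensate.

\section{Conclusions}

We have shown that the quantum critical point suggested in \cite{sp} exists and lies at $|\mu_3|/\mu=(\sqrt2\beta-1)/(\sqrt2\beta+1)$. The lower bound behind this result holds for all periodic static fields, so neither stripes nor vortex lattices can displace it. The transition is continuous, and the susceptibility does not jump across it.

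We have also proved the existence of the low temperature $s$+$p$-wave phase found numerically in \cite{sp}, and of a second one at large imbalance. The direct first order transition between the $s$ and $p$-wave phases thus does not extend to zero temperature. At still larger imbalance the minimal $U(2)$ couplings are enough to favor an FFLO state over all homogeneous ones.

Several questions remain. We have only bounded the upper end $r_2$ of the $s$-wave interval, and (\ref{qcp}) does not fix the critical exponent. The optimality of the $s$-wave state was proved in the limit $T\to0$, so the shape of the phase boundary at small positive $T$ is not determined. Outside $[r_1,r_2]$ we have not identified the absolute minimum: the $s$+$p$-wave solutions are minima within the ansatz (\ref{ansatz}), and the plane wave is a trial state. Lastly, at finite gauge coupling backreaction changes the deep infrared geometry \cite{backreaction}. It would be interesting to see what becomes of the critical point at those scales.

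\begin{thebibliography}{99}

\bibitem{fflo} P.~Fulde and R.~A.~Ferrell, Phys.\ Rev.\ {\bf 135} (1964) A550; A.~I.~Larkin and Y.~N.~Ovchinnikov, Sov.\ Phys.\ JETP {\bf 20} (1965) 762.

\bibitem{cn} R.~Casalbuoni and G.~Nardulli, Rev.\ Mod.\ Phys.\ {\bf 76} (2004) 263.

\bibitem{gr} P.~Goswami and B.~Roy, Phys.\ Rev.\ B {\bf 90} (2014) 041301 [arXiv:1307.3240].

\bibitem{swave} S.~S.~Gubser, Phys.\ Rev.\ D {\bf 78} (2008) 065034 [arXiv:0801.2977]; S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, Phys.\ Rev.\ Lett.\ {\bf 101} (2008) 031601 [arXiv:0803.3295].

\bibitem{pwave} S.~S.~Gubser and S.~S.~Pufu, JHEP {\bf 0811} (2008) 033 [arXiv:0805.2960].

\bibitem{basu} P.~Basu, J.~He, A.~Mukherjee, M.~Rozali and H.-H.~Shieh, JHEP {\bf 1010} (2010) 092 [arXiv:1007.3480].

\bibitem{nie} Z.-Y.~Nie, R.-G.~Cai, X.~Gao and H.~Zeng, JHEP {\bf 1311} (2013) 087 [arXiv:1309.2204].

\bibitem{review} R.-G.~Cai, L.~Li, L.-F.~Li and R.-Q.~Yang, arXiv:1502.00437.

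\bibitem{recent} R.-Q.~Chen, H.~Zeng and Z.-Y.~Nie, arXiv:2606.22459; X.~Zhao, Z.-Y.~Nie and Y.-P.~Hu, arXiv:2608.22013.

\bibitem{erd} J.~Erdmenger, V.~Grass, P.~Kerner and T.~H.~Ngo, JHEP {\bf 1108} (2011) 037 [arXiv:1103.4145].

\bibitem{jknp} M.~J\"arvinen, E.~Kiritsis, F.~Nitti and E.~Pr\'eau, arXiv:2409.04630.

\bibitem{soliton} R.~Li, Y.~Tian, H.~Zhang and J.~Zhao, arXiv:1604.01535.

\bibitem{bigazzi} F.~Bigazzi, A.~L.~Cotrone, D.~Musso, N.~P.~Fokeeva and D.~Seminara, JHEP {\bf 1202} (2012) 078 [arXiv:1111.6601].

\bibitem{alsup} J.~Alsup, E.~Papantonopoulos and G.~Siopsis, arXiv:1210.1541.

\bibitem{sp} I.~Amado, D.~Are\'an, A.~Jimenez-Alba, L.~Melgar and I.~Salazar Landea, Phys.\ Rev.\ D {\bf 89} (2014) 026009 [arXiv:1309.5086].

\bibitem{typeII} I.~Amado, D.~Are\'an, A.~Jimenez-Alba, K.~Landsteiner, L.~Melgar and I.~Salazar Landea, JHEP {\bf 1307} (2013) 108 [arXiv:1302.5641].

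\bibitem{krikun} A.~Krikun, V.~P.~Kirilin and A.~V.~Sadofyev, JHEP {\bf 1307} (2013) 136 [arXiv:1210.6074].

\bibitem{momeni} D.~Momeni, M.~Raza and R.~Myrzakulov, Int.\ J.\ Geom.\ Meth.\ Mod.\ Phys.\ {\bf 12} (2015) 1550048 [arXiv:1310.1735].

\bibitem{linde} A.~D.~Linde, Phys.\ Lett.\ B {\bf 86} (1979) 39; V.~P.~Gusynin, V.~A.~Miransky and I.~A.~Shovkovy, Phys.\ Lett.\ B {\bf 581} (2004) 82 [hep-ph/0311025].

\bibitem{gry} S.~S.~Gubser, F.~D.~Rocha and A.~Yarom, JHEP {\bf 1011} (2010) 085 [arXiv:1002.4416].

\bibitem{soc} Y.-J.~Lin, K.~Jim\'enez-Garc\'ia and I.~B.~Spielman, Nature {\bf 471} (2011) 83.

\bibitem{bf} V.~Benci and D.~Fortunato, Rev.\ Math.\ Phys.\ {\bf 14} (2002) 409.

\bibitem{st} G.~Siopsis and J.~Therrien, JHEP {\bf 1005} (2010) 013 [arXiv:1003.4275].

\bibitem{backreaction} S.~S.~Gubser and A.~Nellore, arXiv:0810.4554; G.~T.~Horowitz and M.~M.~Roberts, arXiv:0908.3677.

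\end{thebibliography}
\end{document}
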